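\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{question}[thm]{Question}

\newcommand{\NNN}{\mathcal{N}}
\newcommand{\KKK}{\mathcal{K}}
\newcommand{\XXX}{\mathcal{X}}
\newcommand{\tin}{\operatorname{in}}
\newcommand{\tout}{\operatorname{out}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\textbf{The cost of sorting with networks of stacks and queues}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, asymptotically, how many times items must be moved in order to sort a permutation using a network of stacks and queues.

For $k\ge3$ stacks, any two of which can exchange items, we prove that almost every permutation of length $n$ requires $(1-o(1))\,n\log_{k-1}n$ moves. This matches the known upper bound, and closes the gap of a factor of about two left by the bounds of Felsner and Pergel. The result holds uniformly for $k=n^{o(1)}$.

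More generally, for every network that can sort with $O(n\log n)$ moves, we show that the optimal number is $(1+o(1))\,n\log_\lambda n$, where $\lambda$ is determined by the spectral radius of a matrix of distances in the network.
\end{abstract}

\section{Introduction}

How much shunting does it take to put a train in order? Knuth~\cite{Knuth1} modelled a railway siding as a stack, and Even \& Itai~\cite{EI}, Tarjan~\cite{Tarjan} and Pratt~\cite{Pratt} went on to study networks of stacks and queues. This early work asks which permutations a network can sort, and many questions of that kind are still open (see Vatter~\cite{Vatter}). If the network has suitable cycles, however, then it can sort every permutation. The quantity of interest is then the number of \emph{transfers}, each of which moves a single item from one stack or queue to another.

Felsner \& Pergel~\cite{FP} investigated the number of transfers needed in the worst case, and characterised the networks for which it is $\Theta(n\log n)$. For related work, see Biedl, Golynski, Hamel, L\'opez-Ortiz \& Munro~\cite{BGHLM}. König \& Lübbecke~\cite{KL} showed that minimising the number of transfers for a given permutation is NP-hard.

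The basic case is the \emph{complete network} of $k\ge3$ stacks, in which an item may be transferred from any stack to any other. This is also a model of sorting with $k$ tapes that are written forwards and read backwards~\cite[Section~5.4]{Knuth3}. By repeatedly splitting (or merging) $k-1$ ways, one can sort with about $n\log_{k-1}n$ transfers. On the other hand, there are $k(k-1)$ choices for each transfer, and counting sequences of moves shows that roughly $\frac12 n\log_k n$ are necessary (see~\cite{FP}). As far as we know, this gap has not previously been narrowed.

The gap arises because a transfer involves two choices, a source and a destination. Merging exploits only the first, and splitting only the second, so one might hope to halve the cost by doing both at once. We prove that this cannot be done, even with full knowledge of the permutation in advance.

\begin{thm}\label{thmComplete}
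There is an absolute constant $\kappa$ for which the following holds. Let $k\ge3$ and $n\ge(k-1)^2$, and let $t=\log_{k-1}n$. In the complete network of $k$ stacks, every permutation of length $n$ can be sorted with at most $n\lceil t\rceil$ transfers, and all but at most $2^{-n}n!$ of them require more than
\[
nt\;-\;\kappa\, n\,t^{2/3}\log t
\]
transfers.
\end{thm}

Our method applies to any network. Given vertices $u$ and $v$, let $d(u,v)$ be the least length of a non-trivial directed walk from $u$ to $v$ whose internal vertices are all stacks. We set $d(u,v)=\infty$ if there is no such walk, and also if $u=v$ and this vertex is a stack. Let $A(x)$ be the matrix with entries $x^{d(u,v)}$, where $x^\infty=0$, and let $\rho$ denote spectral radius. We say that the network is \emph{branching} if $\rho(A(1))>1$. Its \emph{rate} is then the unique $\lambda>1$ for which
\[
\rho\big(A(1/\lambda)\big)\;=\;1 .
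\]

\begin{thm}\label{thmGeneral}
Let $\NNN$ be a fixed network of stacks and queues.
\begin{enumerate}
\item[(a)] If $\NNN$ is branching and has rate $\lambda$, then every permutation of length $n$ can be sorted with at most $n\log_\lambda n+O(n)$ transfers, and all but at most $2^{-n}n!$ of them require at least
\[
n\log_\lambda n\;-\;O\big(n(\log n)^{2/3}\log\log n\big)
\]
transfers.
\item[(b)] If $\NNN$ is not branching, then for any constant $B$ only $(n!)^{o(1)}$ permutations of length $n$ can be sorted with at most $Bn\log n$ transfers.
\end{enumerate}
\end{thm}

Part (b) is included to show that part (a) gives the leading constant for \emph{every} network that sorts with $O(n\log n)$ transfers. For example, a directed cycle of three stacks has the golden ratio as its rate, and a stack joined in both directions to a queue has rate $\sqrt2$.

The work lies in the lower bounds. Rather than counting sequences of moves, we cut time into blocks and record only the blocks in which each item is found every so often. Items that visit the same sequence of stacks and queues very nearly keep (or reverse) their relative order, and this limits the ways in which they can pass from block to block. Counting permutations by contracting them into blocks goes back to Klazar~\cite{Klazar} and Marcus \& Tardos~\cite{MT}, and our count of block sequences is similar to the standard argument that codings of interval exchanges~\cite{Keane} have linear complexity. The upper bound combines distribution sorting with Shannon's coding for symbols of unequal cost~\cite{Shannon}.

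In the next section, we give the definitions and prove the upper bounds. Section~\ref{sectRuns} analyses the structure of a single run of a network, and in Section~\ref{sectLower} we use this analysis to count sortable permutations and complete the proofs. Section~\ref{sectImplications} presents some consequences. Logarithms without a base are natural.

\section{Networks and itineraries}

\subsection{Notation and definitions}

A \emph{network} is a finite directed graph, possibly with loops, each vertex of which is either a stack or a queue. Some vertices are \emph{entrances} and some are \emph{exits}, and every vertex lies on a directed walk from an entrance to an exit. We use $k$ for the number of vertices. In the complete network of $k$ stacks, there is an arc from each vertex to each other vertex, and every vertex is both an entrance and an exit.

The \emph{accessible} item in a stack is the one that has been there for the shortest time; in a queue, it is the one that has been there longest. A \emph{run} takes $n$ items from an input stream to an output stream, starting with all vertices empty, by a sequence of \emph{moves} of three kinds:
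\begin{itemize}
\itemsep0pt
\item an \emph{input move} inserts the next item of the input in an entrance;
\item a \emph{transfer} removes the accessible item from $u$ and inserts it in $v$, for some arc $uv$;
\item an \emph{output move} removes the accessible item from an exit and appends it to the output.
\end{itemize}
The run \emph{sorts} $\pi$ if the input is $\pi_1,\ldots,\pi_n$ and the output is $1,\ldots,n$. Its \emph{cost} is the number of transfers.

An \emph{itinerary} is a sequence of vertices $\omega=v_0v_1\ldots v_r$, with $r\ge0$, whose \emph{weight}
\[
w(\omega)\;=\;d(v_0,v_1)+\ldots+d(v_{r-1},v_r)
\]
is finite. Note that $w(\omega)\ge r$. The reason for our definition of $d$ is that an item can be passed through a stack, by inserting it and removing it at once, without disturbing what is stored there.

The function $\rho(A(x))$ is continuous and vanishes at $0$. Moreover, if $0<x<y\le1$, then $A(x)\le\frac xyA(y)$ entrywise, so $\rho(A(x))\le\frac xy\rho(A(y))$. Thus the rate of a branching network is well defined, and is the reciprocal of the least positive root of $\det(I-A(x))$.

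For example, in the complete network of $k$ stacks, each row of $A(x)$ sums to $(k-1)x$, so the rate is $k-1$. For a stack joined in both directions to a queue, we have
\[
A(x)\;=\;\begin{pmatrix}0&x\\x&x^2\end{pmatrix},
\qquad\qquad
\det(I-A(x))\;=\;1-2x^2,
\]
so the rate is $\sqrt2$.

\subsection{The upper bound}

To sort, we give each item an itinerary of its own.

\begin{lemma}\label{lemmaUpper}
A branching network with rate $\lambda$ can sort every permutation of length $n\ge2$ at a cost of at most $n\log_\lambda n+O(n)$. In the complete network of $k\ge3$ stacks, a cost of $n\lceil\log_{k-1}n\rceil$ suffices.
\end{lemma}

\begin{proof}
The matrix $A(1/\lambda)$ has an irreducible principal submatrix with spectral radius $1$. Let $\KKK$ be the set of vertices indexing it. By the Perron--Frobenius theorem, there are positive numbers $h_u$ such that $\sum_{v\in\KKK}\lambda^{-d(u,v)}h_v=h_u$ for each $u\in\KKK$. Fix $v_0\in\KKK$, and for an itinerary $\omega=v_0\ldots v_r$ in $\KKK$, let
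\[
p(\omega)\;=\;\lambda^{-w(\omega)}\,h_{v_r}/h_{v_0}.
\]
Then $p(v_0)=1$, and $p(\omega)$ is the sum of $p(\omega v)$ over the extensions $\omega v$ of $\omega$ in $\KKK$.

Build a tree of itineraries, rooted at $v_0$, by giving $\omega$ all these extensions as children whenever $p(\omega)>1/n$. Each internal node has weight at most $\log_\lambda n+O(1)$. So the tree is finite, and the same bound holds for its leaves. The values of $p$ at the leaves sum to $1$ and are at most $1/n$, so there are at least $n$ leaves.

Take a shortest path in the network from $\KKK$ to an exit, and let $z$ be its first vertex. Since the submatrix is irreducible, by attaching a chain of boundedly many nodes below each leaf, we may assume that every leaf is an itinerary ending at $z$.

Suppose that the items have been assigned to distinct leaves. The \emph{pile} of a node $\omega$ consists of the items assigned to leaves at or below $\omega$. It will be stored contiguously in the last vertex of $\omega$. We begin by moving all the items to $v_0$, at a cost of $O(n)$, forming the pile of the root. We then repeatedly choose a vertex that holds a pile, and process the pile that is accessible there, as follows.
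\begin{itemize}
\itemsep0pt
\item If the pile belongs to a leaf, we send its item (if any) from $z$ to the output. The other vertices on the way are outside $\KKK$, and so are empty.
\item Otherwise, we take its items one by one, and send each to the last vertex of the appropriate child, along a shortest walk whose internal vertices are stacks.
\end{itemize}
In the second case, the children end at distinct vertices, none of which is the vertex being emptied if that is a stack. So each new pile is again contiguous.

If we treat empty piles in the same way as the others, and choose vertices by a fixed rule, then the order in which the leaves are processed does not depend on the assignment or on the input. Assigning item $i$ to the $i$th leaf in this order therefore sorts the permutation. Each item is transferred at most $\log_\lambda n+O(1)$ times.

In the complete network, we have $p(\omega)=(k-1)^{-w(\omega)}$, so every leaf has weight $\lceil\log_{k-1}n\rceil$. No further transfers are needed, because every vertex is an entrance and an exit.
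\end{proof}

\section{The structure of a run}\label{sectRuns}

In this section, we consider a single run, on $n\ge2$ items and of cost at most $C$, in an arbitrary network. We number its moves $1,2,\ldots$ and refer to these numbers as \emph{times}. Every time is at most
\[
M\;=\;C+2n .
\]
We also fix a real number $\lambda\ge1$ and an integer $\tau\ge2$, and define
\begin{equation}\label{eqParams}
W\;=\sum_{\omega\,:\,w(\omega)<\tau}\lambda^{-w(\omega)},
\qquad
U\;=\;\lceil\tau^2\,W\log M\rceil,
\qquad
K\;=\;\lceil U^2\lambda^\tau\rceil ,
\end{equation}
the sum being over itineraries. Each vertex is an itinerary of weight $0$, so $W\ge k$, and hence $K\ge U\ge\tau^2k$. Throughout this section, we assume that $K^\tau\le M$. (The other case turns out to be trivial.)

\subsection{Stays and blocks}

A \emph{stay} $s$ is a single visit of an item to a vertex. It begins at time $\tin(s)$, ends at time $\tout(s)$, and has \emph{length} $\tout(s)-\tin(s)$. At any time, at most one stay begins and at most one ends, so there are at most $M$ stays. Two stays in the same queue end in the order in which they begin. Two stays $s$ and $s'$ in the same stack never satisfy
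\begin{equation}\label{eqCross}
\tin(s)\;<\;\tin(s')\;<\;\tout(s)\;<\;\tout(s').
\end{equation}

We first choose a scale near which there are few stays. The $\tau$ open intervals $(K^j,K^{j+1})$, for $0\le j<\tau$, are disjoint. So there is some $j$ for which at most $M/\tau$ stays have their length in this interval. Let
\[
a\;=\;K^j,\qquad b\;=\;K^{j+1},\qquad D\;=\;\tau a .
\]
A stay in a stack is \emph{minor} if its length is at most $a$, \emph{major} if its length is at least $b$, and \emph{medium} otherwise. Every stay in a queue is \emph{major}, whatever its length.

We divide the times $1,\ldots,M$ into $m=\lceil M/b\rceil$ consecutive \emph{blocks} of $b$ times each (the last may be shorter), which we number $1,\ldots,m$. Since $K\le b\le M$, we have
\begin{equation}\label{eqSizes}
D\;\le\;b,\qquad m\;\le\;\frac{2M}{b}\;\le\;\frac{2M}{K},\qquad mD\;\le\;\frac{2\tau M}{K}.
\end{equation}

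Viewed at the scale of blocks, major stays behave very simply.

\begin{lemma}\label{lemmaOrder}
Let $v$ be a vertex.
\begin{enumerate}
\itemsep0pt
\item[(a)] Suppose two major stays at $v$ begin in the same block, or end in the same block. Then they end in the order in which they begin if $v$ is a queue, and in the opposite order if $v$ is a stack.
\item[(b)] There are at most $2m$ pairs $(\beta,\beta')$ such that some major stay at $v$ begins in block $\beta$ and ends in block $\beta'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a queue, (a) is immediate, and (b) holds because the pairs form a chain in the product order.

For a stack, the two stays in (a) have length at least $b$, so they overlap in time. By~\eqref{eqCross}, they are nested. For (b), we always have $\beta<\beta'$, and by~\eqref{eqCross} no two pairs $(\beta,\beta')$ and $(\gamma,\gamma')$ satisfy $\beta<\gamma<\beta'<\gamma'$. So the pairs are the edges of an outerplanar graph on $m$ vertices.
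\end{proof}

A \emph{link} is a pair $(s,s')$ of major stays of the same item, with $s$ before $s'$, that are separated by fewer than $\tau$ stays, all of them minor. For any link,
\begin{equation}\label{eqLink}
0\;\le\;\tin(s')-\tout(s)\;\le\;D .
\end{equation}
A link is determined by the time $\tout(s)$. We call it \emph{bad} if $\tout(s)$ and $\tin(s')$ lie in different blocks, or if $s$ and $s'$ are stays in the same stack. The next lemma is the reason why stacks contribute nothing to the diagonal of $A(x)$.

\begin{lemma}\label{lemmaBad}
There are at most $6M/\tau$ bad links.
\end{lemma}

\begin{proof}
For a bad link of the first kind, $\tout(s)$ is one of the last $D$ times in its block. So there are at most $mD$ of these.

Now suppose that $(s,s')$ and $(t,t')$ are bad links of the second kind in the same stack, that $\tout(s)$ and $\tout(t)$ lie in the same block, and that $\tout(t)>\tout(s)+D$. Since $t$ and $s'$ have length at least $b$, it follows from~\eqref{eqLink} that
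\[
\tin(t)\;<\;\tout(s)\;\le\;\tin(s')\;<\;\tout(t)\;<\;\tout(s)+b\;\le\;\tout(s'),
\]
which contradicts~\eqref{eqCross}. Hence there are at most $D+1$ bad links of the second kind for each stack and each block.

By~\eqref{eqSizes}, the total is at most $3kmD\le6k\tau M/K\le6M/\tau$.
\end{proof}

\subsection{Steps and segments}

For each item, list its stays in order, and cut the list
\begin{itemize}
\itemsep0pt
\item after every $\tau$th stay,
\item before and after each medium stay, and
\item after the first stay of each bad link.
\end{itemize}
This yields at most $n+9M/\tau$ pieces in all. If a piece contains a major stay, then we call the part from its first major stay to its last (inclusive) a \emph{segment}. What remains of such a piece consists of at most two strings of minor stays. Every other piece is a single medium stay or a string of minor stays.

The history of each item is thus divided into consecutive \emph{steps}, each of which is a segment, a medium stay, or a string of at most $\tau$ minor stays. The total number of steps is at most
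\begin{equation}\label{eqQ}
Q\;=\;3n+27M/\tau .
\end{equation}
A step that is not a segment lasts for at most $b$ units of time, so it ends either in the block in which it begins or in the next one. We give such a step weight $0$.

Let $x$ be a segment, and let $x_0,\ldots,x_r$ be its major stays, at vertices $v_0,\ldots,v_r$. Each pair $(x_{i-1},x_i)$ is a link that is not bad. So the item gets from $v_{i-1}$ to $v_i$ by way of stacks only, and $v_{i-1}\ne v_i$ if these are stacks. Hence $v_0\ldots v_r$ is an itinerary, whose weight is no greater than the number of transfers between stays of $x$. We call this the itinerary of $x$, and its weight the weight of $x$.

\begin{obs}\label{obsWeight}
Each step has weight less than $\tau$, and the total weight of all the steps is at most $C$.
\end{obs}

The \emph{trace} of $x$ is the sequence of blocks $(\beta_0,\ldots,\beta_{r+1})$ such that each $x_i$ begins in block $\beta_i$ and ends in block $\beta_{i+1}$. This is well defined because none of the links in $x$ is bad.

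\subsection{Counting traces}

Fix an itinerary $\omega=v_0\ldots v_r$ of weight less than $\tau$, and consider the segments with this itinerary. Our aim is to show that nearly all of them share one of $O(m\tau)$ traces.

Two such segments $x$ and $y$ \emph{clash} if, for some $i$ with $1\le i\le r$, the stays $x_{i-1}$ and $y_{i-1}$ end in one order, but $x_i$ and $y_i$ begin in the opposite order. We begin with the case in which this never happens.

\begin{lemma}\label{lemmaNoClash}
If $\XXX$ is a set of segments with itinerary $\omega$, no two of which clash, then the members of $\XXX$ have at most $3m\tau$ distinct traces.
\end{lemma}

\begin{proof}
Let us call $(\beta_0,\ldots,\beta_i)$ the \emph{$i$-prefix} of a segment. For $0\le i\le r$ and a block $\beta$, let $L_i(\beta)$ be the list of those $x\in\XXX$ for which $x_i$ begins in $\beta$, ordered by $\tin(x_i)$.

We claim that the segments with any given $i$-prefix occur consecutively in $L_i(\beta)$. This is trivial for $i=0$. Assume that it holds for some $i<r$. Suppose that $y$ lies between $x$ and $z$ in $L_{i+1}(\beta)$, and that $x$ and $z$ have the same $(i+1)$-prefix. Since there are no clashes, $\tout(y_i)$ lies between $\tout(x_i)$ and $\tout(z_i)$. All three of these times are in block $\beta$. So, by Lemma~\ref{lemmaOrder}(a), $\tin(y_i)$ lies between $\tin(x_i)$ and $\tin(z_i)$. Hence $y$ lies between $x$ and $z$ in one of the lists $L_i(\beta')$, and by induction it has the same $i$-prefix as they do. It therefore also has the same $(i+1)$-prefix, which proves the claim.

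Now let $T_i$ be the number of distinct $i$-prefixes in $\XXX$. Suppose that, in a non-empty list $L_i(\beta)$, the $i$-prefix takes $p$ values and the block $\beta_{i+1}$ takes $q$ values. As we read the list, the former changes $p-1$ times, by the claim. The latter is monotone, by Lemma~\ref{lemmaOrder}(a), so it changes $q-1$ times. Thus the $(i+1)$-prefix takes at most $p+q-1$ values. Summing over $\beta$ and applying Lemma~\ref{lemmaOrder}(b) gives
\[
T_{i+1}\;\le\;T_i+2m .
\]
Since $T_0\le m$ and $r+1\le\tau$, we have $T_{r+1}\le3m\tau$.
\end{proof}

In general there are clashes, but not many. If $x$ and $y$ clash at $i$, then by~\eqref{eqLink}, the times $\tout(x_{i-1})$ and $\tout(y_{i-1})$ differ by at most $D$. So each segment clashes with at most
\[
\Delta\;=\;2D\tau
\]
others. Let us call a trace \emph{popular} (for $\omega$) if it is the trace of at least $2\Delta$ segments with itinerary $\omega$.

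\begin{lemma}\label{lemmaPopular}
There are at most $6m\tau$ popular traces for $\omega$, and at most $12\Delta m\tau$ segments with itinerary $\omega$ have a trace that is not popular.
\end{lemma}

\begin{proof}
Let $N_1,N_2,\ldots$ be the numbers of segments having each of the traces that occur. Independently for each $i$, select at most one of the $N_i$ segments with the $i$th trace, each of them being selected with probability $1/\max(N_i,2\Delta)$. Then keep just those selected segments that clash with no other selected segment.

Given that $x$ is selected, each segment that clashes with $x$ is selected with probability at most $1/(2\Delta)$. So $x$ is kept with probability at least $\frac12$. The segments that are kept do not clash and have distinct traces. Hence, by taking expectations and using Lemma~\ref{lemmaNoClash},
\[
\frac12\sum_i\frac{N_i}{\max(N_i,2\Delta)}\;\le\;3m\tau .
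\]
Equivalently, $\sum_i\min(N_i,2\Delta)\le12\Delta m\tau$, and both assertions follow.
\end{proof}

\section{The lower bound}\label{sectLower}

We now use the popular traces to construct a short description of any permutation that can be sorted cheaply.

\begin{prop}\label{propCount}
Let $\NNN$ be any network, let $n\ge2$, $C\ge0$ and $\tau\ge2$ be integers, and let $\lambda\ge1$. With $M=C+2n$ and $U$ as in~\eqref{eqParams}, the number of permutations of length $n$ that $\NNN$ can sort at a cost of at most $C$ is no greater than
\[
\lambda^C\,\exp\Big(O\Big(\big(M/\tau+n\tau\big)\log U\;+\;n\tau^2\log\lambda\Big)\Big),
\]
where the implied constant is absolute.
\end{prop}

\begin{proof}
Note that $\log K=O(\log U+\tau\log\lambda)$. If $K^\tau>M$, then $n!\le M^n<K^{n\tau}$, and there is nothing to prove. So we assume that $K^\tau\le M$. For each permutation $\pi$ being counted, choose a run of cost at most $C$ that sorts it, and apply Section~\ref{sectRuns} to this run. The proof has three stages.

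\subsubsection*{I. Constructing a chart}

A \emph{chart} is a set of triples $(\beta,\beta',w)$, in which $\beta$ and $\beta'$ are blocks and $w\in\{0,\ldots,\tau-1\}$, such that for each block $\beta$, the sum of $\lambda^{-w}$ over the triples beginning with $\beta$ is at most $2U$. A step is \emph{charted} if the block in which it begins, the block in which it ends and its weight form a triple in the chart.

We construct a chart for our run as follows. Start with the triples $(\beta_0,\beta_{r+1},w(\omega))$, for each itinerary $\omega$ of weight less than $\tau$ and each trace $(\beta_0,\ldots,\beta_{r+1})$ that is popular for $\omega$. By Lemma~\ref{lemmaPopular}, the sum of $\lambda^{-w}$ over all these triples is at most $6m\tau W$. Call a block $\beta$ \emph{crowded} if the triples beginning with $\beta$ contribute more than $U$ to this sum. The number of crowded blocks is at most
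\[
\frac{6m\tau W}{U}\;\le\;\frac{6m}{\tau\log M}.
\]
Delete the triples that begin with a crowded block, and add all triples of the form $(\beta,\beta,0)$ or $(\beta,\beta+1,0)$. Since $U+2\le2U$, the result is a chart.

A step that is not charted must be a segment that either begins in a crowded block or has a trace that is not popular. At most $b$ segments begin in any block, so by~\eqref{eqSizes} there are at most $12M/(\tau\log M)$ of the former. There are at most $W\lambda^\tau$ itineraries of weight less than $\tau$. So, by Lemma~\ref{lemmaPopular} and~\eqref{eqSizes}, the number of the latter is at most
\[
W\lambda^\tau\cdot24\,\tau^2mD
\;\le\;\frac{48\,\tau^3W\lambda^\tau M}{K}
\;\le\;\frac{48\,\tau^3WM}{U^2}
\;\le\;\frac{48M}{\tau\log M}.
\]
Thus at most $60M/(\tau\log M)$ steps are not charted.

\subsubsection*{II. Describing the steps}

List all the steps, taking the items in the order of the input, and the steps of each item in order of time. We record the following data.

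\begin{enumerate}
\item \emph{The index $j$}, which determines the blocks. There are $\tau$ possibilities.

\item \emph{The chart.} Each triple in a chart has $\lambda^{-w}\ge\lambda^{-\tau}$, so the number of triples is at most
\[
2Um\lambda^\tau\;\le\;\frac{4UM\lambda^\tau}{K}\;\le\;\frac{4M}{U}\;\le\;\frac{4M}{\tau\log M}.
\]
They are drawn from a set of size $m^2\tau\le M^3$, so there are $\exp(O(M/\tau))$ possibilities.

\item \emph{The block in which each item is input.} These form a non-decreasing sequence, so there are at most $2^{m+n}=\exp(O(M/\tau+n))$ possibilities.

\item \emph{For each step, whether it is charted, and whether it is the last step of its item.} By~\eqref{eqQ}, there are at most $4^{Q+1}$ possibilities.

\item \emph{The block in which each uncharted step ends.} By Stage~I, there are at most $M^{60M/(\tau\log M)}=\exp(60M/\tau)$ possibilities.

\item \emph{The triple of each charted step.}
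\end{enumerate}

To count the possibilities for the last of these, suppose that the first five have been fixed. As we work through the list, the block in which each step begins is already known: it is either the block in which the item is input, or the block in which the previous step ends. So, by the defining property of a chart, the sum of $\lambda^{-(\text{total weight})}$ over all possible sequences of triples is at most $(2U)^Q$. By Observation~\ref{obsWeight}, the sequences that actually occur have total weight at most $C$. Hence there are at most $\lambda^C(2U)^Q$ of them.

\subsubsection*{III. Recovering the permutation}

The recorded data determine the block in which each item is output. Since $\pi_i$ is the rank of the time at which the $i$th item is output, it only remains to specify the order of the output moves within each block. If block $\beta$ contains $n_\beta$ output moves, then the number of ways of doing so is
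\[
\prod_\beta n_\beta!\;\le\;b^n\;\le\;K^{n\tau}.
\]
Multiplying these estimates together, the number of permutations is at most
\[
\lambda^C\exp\big(O(Q\log U+n\tau\log K)\big),
\]
and the result follows from~\eqref{eqQ}.
\end{proof}

To prove our two theorems, we only need to choose $\tau$ and estimate $W$. In both, the upper bound is given by Lemma~\ref{lemmaUpper}.

\begin{proof}[Proof of Theorem~\ref{thmComplete}]
Let $\lambda=k-1$, so that $n=\lambda^t$ and $t\ge2$, and let $\tau=\lceil t^{1/3}\rceil$. There are exactly $k\lambda^w$ itineraries of weight $w$, so $W=k\tau$.

Suppose that $0\le C\le nt$. Then $M\le2nt$, so $\log M=O(t\log\lambda)$, and
\[
\log U\;=\;O(\log k+\log t)\;=\;O(\log\lambda\,\log t).
\]
By Proposition~\ref{propCount}, at most $\lambda^{C+O(nt^{2/3}\log t)}$ permutations can be sorted at a cost of at most $C$, the implied constant being absolute. On the other hand, since $\lambda\ge2$,
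\[
2^{-n}n!\;\ge\;\big(n/(2e)\big)^n\;\ge\;\lambda^{nt-3n}.
\]
So it suffices to take $C=\lfloor nt-\kappa nt^{2/3}\log t\rfloor$ with $\kappa$ large enough. (If this is negative, there is nothing to prove.)
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmGeneral}]
Let $\lambda$ be the rate of $\NNN$ if it is branching, and let $\lambda=1$ otherwise. In either case, $A=A(1/\lambda)$ is a $k\times k$ matrix with spectral radius at most $1$, so the entries of $A^r$ are $O((r+1)^{k-1})$. The sum of these entries is the sum of $\lambda^{-w(\omega)}$ over all itineraries $\omega=v_0\ldots v_r$. An itinerary of weight less than $\tau$ has $r<\tau$, and so $W=O(\tau^k)$.

Let $\tau=\lceil(\log n)^{1/3}\rceil$, and suppose that $C=O(n\log n)$. Then $\log U=O(\log\log n)$, and by Proposition~\ref{propCount}, at most
\[
\lambda^C\exp\Big(O\big(n(\log n)^{2/3}\log\log n\big)\Big)
\]
permutations can be sorted at a cost of at most $C$. If $\lambda=1$, this is $(n!)^{o(1)}$, which proves (b). If $\lambda>1$, it is at most $(n/(2e))^n\le2^{-n}n!$ once $C$ falls short of $n\log_\lambda n$ by a large enough multiple of $n(\log n)^{2/3}\log\log n$. This proves (a).
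\end{proof}

\section{Implications}\label{sectImplications}

\subsection{Sorting in place}

When sorting with tapes, there are no separate input and output streams. This makes no difference to the leading term.

\begin{cor}
Suppose that $n$ items lie on one of $k\ge3$ stacks, and must be left in sorted order on a prescribed stack, by moving one item at a time from any stack to any other. If $k=n^{o(1)}$, then the least number of moves needed is $(1+o(1))\,n\log_{k-1}n$, both in the worst case and for almost all initial orders.
\end{cor}

\begin{proof}
Such a procedure becomes a run of the complete network if we precede it with $n$ input moves and follow it with $n$ output moves. So the lower bound follows from Theorem~\ref{thmComplete}.

For the upper bound, use the tree from Lemma~\ref{lemmaUpper}, rooted at the initial stack. Process the piles depth first, always starting with the child whose pile lies on the target stack, if there is one. Instead of outputting the item of a leaf, put it on the target stack, unless it is there already. Any pile placed on the target stack is processed immediately, so no unfinished item is ever buried under a finished one, and each pile is accessible when its turn comes. Assigning the items to the leaves in the order in which they are to be laid down, we use at most $n(\lceil\log_{k-1}n\rceil+1)$ moves.
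\end{proof}

\subsection{Some particular networks}

Let us say that a network \emph{sorts at cost} $f(n)$ if the least number of transfers is $(1+o(1))f(n)$, both in the worst case and for almost all permutations. By Theorem~\ref{thmGeneral}, finding this cost is just a matter of solving a polynomial equation. In each of the following, the network is fixed, and the positions of the entrances and exits are immaterial.

\begin{cor}
A directed cycle of $k\ge3$ stacks sorts at cost $n\log_\lambda n$, where $\lambda$ is the positive root of $x^{k-1}=x^{k-2}+\ldots+x+1$.
\end{cor}

\begin{proof}
Each row of $A(x)$ sums to $x+x^2+\ldots+x^{k-1}$.
\end{proof}

A common layout for a railway yard has a number of sidings, all reached from a single headshunt.

\begin{cor}
If $k\ge3$, then a network consisting of one stack joined in both directions to each of $k-1$ other stacks sorts at cost $2n\log_{2k-3}n$.
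\end{cor}

\begin{proof}
Let $x=(2k-3)^{-1/2}$. The positive vector taking the value $(k-1)x$ at the central stack and $1$ elsewhere is fixed by $A(x)$, since $(k-1)x^2+(k-2)x^2=1$.
\end{proof}

Next, we quantify the benefit of replacing some of the stacks in a complete network with queues.

\begin{cor}
Suppose a network has $k\ge3$ vertices, $q$ of which are queues, with an arc from each vertex to each other vertex and a loop at each queue. Then it sorts at cost $n\log_\lambda n$, where
\[
\lambda\;=\;\tfrac12\Big(k-1+\sqrt{(k-1)^2+4q}\,\Big).
\]
\end{cor}

\begin{proof}
We have $\lambda(\lambda-k+1)=q$. It follows that the vector taking the value $\lambda$ at each stack and $\lambda+1$ at each queue has entries summing to $\lambda(\lambda+1)$, and so is fixed by $A(1/\lambda)$.
\end{proof}

If there are no stacks, then $A(x)$ is simply $x$ times the adjacency matrix of the network.

\begin{cor}
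A network of queues whose adjacency matrix has spectral radius $\rho>1$ sorts at cost $n\log_\rho n$.
\end{cor}

For queues, the worst-case lower bound is elementary, because no two entries of a decreasing sequence can follow the same walk. But the longest decreasing subsequence of a typical permutation has length $\Theta(\sqrt n)$, so that argument gives only half the true cost for almost all permutations.

\subsection{Open questions}

We have no reason to think that the error term in our lower bound is the right one. It comes from balancing the overhead of each step against the loss incurred in choosing a scale.

\begin{question}
For a branching network with rate $\lambda$, what is the order of magnitude of the difference between $n\log_\lambda n$ and the worst-case number of transfers? Is it $O(n)$?
\end{question}

Finally, Knuth's railway networks may also contain deques. These are not covered by our results, because Lemma~\ref{lemmaOrder}(a) fails for items that enter or leave a deque at opposite ends.

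\begin{question}
Is the leading constant unchanged when a deque is replaced by two stacks, each with the same connections as the deque?
\end{question}

\end{document}
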